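# A mass-independent bound on mixed scalar dark matter with radiative neutrino masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $Z_4$ scotogenic model, where dark matter (DM) of mass $m$ is a mixture of an inert doublet and a complex singlet, with mixing angle $\theta$ and a partner of mass $M$. Benchmark scans have suggested that electroweak precision data and direct detection favor small mixing or nearly degenerate masses. We show that these two constraints allow maximal mixing with a large splitting, in an absolutely stable vacuum. The restriction comes instead from direct detection combined with the relic density. For heavy thermal DM with a compressed spectrum, we derive $\sin^2 2\theta\,(M-m)\le 79$ GeV when lepton number is approximately conserved, and $112$ GeV in general, up to a few GeV left by the LZ limit. This holds for all quartic couplings and includes coannihilations. A related bound covers arbitrary splittings and any number of doublets and singlets. We also construct maximally mixed thermal DM with realistic neutrino masses and a splitting over a hundred times larger than in the earlier benchmarks. The DM bounds use tree-level $s$-wave annihilation and assume no Higgs–dark Higgs mixing.

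## 1 Introduction

The scotogenic model [1] generates neutrino masses through a loop of particles that also provide dark matter. Kim, Kim, Lee and Padhan extended it with two singlets and a $Z_4$ symmetry [2], and then studied the case where the inert doublet mixes with one of the singlets [3]. From scans of benchmark scenarios, they concluded that electroweak precision data and direct detection (DD) favor small mixings or almost degenerate DM scalars. Their scans at maximal mixing restrict the doublet–singlet trilinear coupling to at most 1 GeV. They therefore leave open how large the mixing and the splitting can be together.

Several ingredients of this question are known. The DM–Higgs coupling of mixed scalars can cancel [4–6]. Cheung and Sanford mapped this blind spot numerically and noted that it requires the sign of the portal coupling preferred by vacuum stability [5]. Ref. [6] gave a global fit with a real singlet and radiative neutrino masses, and Ref. [7] treated a complex singlet. Mixed scalars have recently been scanned again in connection with the high-energy recoil reported by LZ [8, 9]. For a pure inert doublet, mass splittings are known to enhance annihilation into longitudinal gauge bosons [10]. To our knowledge, no bound on the mixing and the splitting has been derived that survives arbitrary cancellations among the quartic couplings.

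In this article, we derive such a bound. The portal coupling that cancels the mixing contribution to DM–nucleon scattering remains uncanceled in DM annihilation. This puts a floor on the annihilation cross section, in which the DM mass drops out. We prove that coannihilations cannot remove the floor, and we find its optimal coefficient in the lepton-number-conserving limit. All numbers below are evaluations of analytic formulas.

Sections 2 and 3 describe the model, its spectrum and its vacuum. Section 4 treats the phenomenological constraints and states the bounds, and Section 5 applies them to benchmark models. Section 6 concludes. Three appendices contain the threshold amplitudes, the coannihilation inequality and the oblique parameters.

## 2 The setup

The model of Refs. [2, 3] contains the Higgs doublet $H_1$, an inert doublet $H_2$, singlets $S$ and $\varphi$, and three right-handed neutrinos $N_k$. The VEV $\langle\varphi\rangle=v_\varphi/\sqrt2$ leaves a $Z_2$ under which $H_2$, $S$ and $N_k$ are odd. As in all benchmarks of Ref. [3], we take real scalar couplings and omit the term $|H_1|^2|\varphi|^2$, so the Higgs boson $h$ does not mix with the dark Higgs. With $\varphi$ at its VEV, the terms quadratic in the odd scalars are

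$$
\begin{aligned}
V_{\rm dark}={}&m_2^2|H_2|^2+m_S^2|S|^2+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2+\lambda_{HS}|H_1|^2|S|^2\\
&+\Big(\sqrt2\kappa\, S^\dagger H_1^\dagger H_2+\sqrt2\kappa' S H_1^\dagger H_2+\tfrac12\hat m^2S^2+{\rm h.c.}\Big).
\end{aligned}\tag{2.1}
$$

Here $\kappa'=\lambda'v_\varphi/2$ comes from $\lambda'\varphi^\dagger S H_1^\dagger H_2$. The lepton sector is

$$
\mathcal L\supset-y_{ik}\,\bar l_i\widetilde H_2N_k-\tfrac12M_k\overline{N_k^c}N_k+{\rm h.c.}\tag{2.2}
$$

We assume that the $N_k$ are too heavy to coannihilate.

For $\kappa'=\hat m^2=0$, lepton number is conserved, with $L(H_2)=L(S)=-1$ and $L(N_k)=0$. Small neutrino masses are technically natural near this limit, which we call the *$L$-conserving limit*. The coupling $\kappa$ respects both $L$ and $Z_4$. Hence small neutrino masses do not require small mixing.

## 3 Vacuum structure and scalar masses

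### 3.1 Dark matter mixing

We write $H_2^0=(H_0+iA_0)/\sqrt2$, $S=(S_R+iS_I)/\sqrt2$, $\lambda_L=\lambda_3+\lambda_4$ and $v=246$ GeV. The mass matrices for $(H_0,S_R)$ and $(A_0,S_I)$ are

$$
\mathcal M^2_{R,I}=\begin{pmatrix}m_D^2&(\kappa\pm\kappa')v\\(\kappa\pm\kappa')v&b\pm\hat m^2\end{pmatrix},\qquad
m_D^2=m_2^2+\tfrac12\lambda_Lv^2,\quad b=m_S^2+\tfrac12\lambda_{HS}v^2 .\tag{3.1}
$$

The charged scalar has $m_{H^\pm}^2=m_D^2-\lambda_4v^2/2$.

Reversing the signs of $\kappa'$ and $\hat m^2$ exchanges the two matrices, so we may place DM in the first. Let $s=\sin\theta$ and $c=\cos\theta$. The DM field is $\chi=sH_0+cS_R$, with mass $m$, and its partner is $\chi'=cH_0-sS_R$, with mass $M$. With $\Delta=M^2-m^2$,

$$
m_D^2=m^2+c^2\Delta,\qquad(\kappa+\kappa')v=-sc\,\Delta .\tag{3.2}
$$

The DM–Higgs coupling, $\mathcal L\supset-\frac12\lambda_\chi v\,h\chi^2$, follows from $\lambda_\chi v=\chi^T(\partial_v\mathcal M_R^2)\chi$. This gives the known relation [5, 6]

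$$
x\equiv s^2\lambda_L+c^2\lambda_{HS}=\frac{\Delta\sin^22\theta}{2v^2}+\lambda_\chi .\tag{3.3}
$$

Direct detection measures $\lambda_\chi$, whereas the annihilation of heavy DM is governed by $x$.

For $sc\Delta\ne0$, the general solution of $\lambda_\chi=0$ has one real parameter $\tau$:

$$
\lambda_L=\frac{2\tau c^2\Delta}{v^2},\qquad\lambda_{HS}=\frac{2(1-\tau)s^2\Delta}{v^2}.\tag{3.4}
$$

Both portal couplings are non-negative exactly when $0\le\tau\le1$.

### 3.2 Vacuum stability

A large $\kappa$ might be expected to produce a deeper, $Z_2$-breaking minimum. At the blind spot with non-negative portals, it does not. In the $L$-conserving limit with $\lambda_\chi=0$, and with $X=|H_2|^2+|S|^2$, we have the identity

$$
\begin{aligned}
V_{\rm dark}={}&m^2X+\lambda_3\big(|H_1|^2|H_2|^2-|H_1^\dagger H_2|^2\big)\\
&+\frac{2\Delta}{v^2}\left[\tau\Big|c\,H_1^\dagger H_2-\frac{sv}{\sqrt2}S\Big|^2+(1-\tau)\Big|\frac{cv}{\sqrt2}H_2-s\,SH_1\Big|^2\right].
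\end{aligned}\tag{3.5}
$$

To check it, expand the squares. The quartic terms reproduce $\lambda_3$ and eq. (3.4). At $H_1^0=v/\sqrt2$, the neutral part is $m^2(|H_2^0|^2+|S|^2)+\Delta|cH_2^0-sS|^2$, which is the required mass matrix. These data fix all six parameters of eq. (2.1).

Every term in eq. (3.5) is non-negative if $\lambda_3,\lambda_L,\lambda_{HS}\ge0$. Thus $V_{\rm dark}\ge m^2X$ in all field directions, including charge-breaking ones, for any mixing and splitting.

We now restore $\varphi$ and a small violation of $L$. Let $q_1=|H_1|^2-v^2/2$ and $q_\varphi=|\varphi|^2-v_\varphi^2/2$, and take

$$
V=\lambda_1q_1^2+\lambda_\varphi q_\varphi^2+\lambda_DX^2+V_{\rm dark}+\lambda'\big(\varphi^\dagger SH_1^\dagger H_2+{\rm h.c.}\big),\tag{3.6}
$$

with $V_{\rm dark}$ from eq. (3.5) and $\lambda_1,\lambda_\varphi,\lambda_D>0$. The modulus of the last term is at most $\frac12|\lambda'|X(|H_1|^2+|\varphi|^2)$. Completing the squares in $q_1$ and $q_\varphi$ gives

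$$
V\ge\Big[m^2-\tfrac14|\lambda'|(v^2+v_\varphi^2)\Big]X+\Big[\lambda_D-\frac{\lambda'^2}{16}\Big(\frac1{\lambda_1}+\frac1{\lambda_\varphi}\Big)\Big]X^2 .\tag{3.7}
$$

For small $\lambda'$ both brackets are positive. The $Z_2$-preserving vacuum, where $V=0$, is then the global tree-level minimum.

## 4 Phenomenological constraints

### 4.1 Neutrino masses

Define the Euclidean propagators of the doublet components, $G_{R,I}(t)=[(t+\mathcal M^2_{R,I})^{-1}]_{11}$. The standard one-loop result [1], in the normalization of Ref. [6], can be written as

$$
(\mathcal M_\nu)_{ij}=-\sum_k\frac{y_{ik}y_{jk}M_k}{32\pi^2}\int_0^\infty\frac{t\,dt}{t+M_k^2}\,\big[G_R(t)-G_I(t)\big].\tag{4.1}
$$

The usual logarithms are recovered by partial fractions. Inverting eq. (3.1) gives, with no expansion,

$$
G_R-G_I=\frac{v^2\big[4\kappa\kappa'(t+b)-2\hat m^2(\kappa^2+\kappa'^2)\big]}{\prod_\alpha(t+m_\alpha^2)},\tag{4.2}
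$$

where the product runs over the four neutral masses.

At bi-maximal mixing, $\hat m^2=0$, so $\mathcal M_\nu$ is proportional to $\kappa\kappa'$. This corrects the expression in Section 4.1 of Ref. [3], which is linear in $|\kappa+\kappa'|-|\kappa-\kappa'|$. The linear terms cancel between the two eigenstates of each CP parity.

For $\hat m^2=0$ and $\kappa\kappa'\neq0$, the integrand has a fixed sign. Then $\mathcal M_\nu=yDy^T$ with $D$ diagonal and invertible, so any oscillation data can be fitted [11]. For $|\kappa'|\ll|\kappa|$, the two light neutral states are split by $\delta$, where $2m\delta=4|sc\,\kappa'|v$. Equation (3.2) then gives $4\kappa\kappa'v^2=2m\delta\Delta$. For $M-m\ll m\ll M_k$, using $\int_0^\infty t\,dt/(t+m^2)^3=1/(2m^2)$,

$$
(\mathcal M_\nu)_{ij}\simeq-\frac{\delta\,(M-m)}{16\pi^2}\sum_k\frac{y_{ik}y_{jk}}{M_k}.\tag{4.3}
$$

### 4.2 DM direct detection bounds

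A splitting $\delta$ of a few MeV closes inelastic $Z$ exchange and is negligible at freeze-out. The elastic cross section per nucleon is

$$
\sigma_{\rm SI}=\frac{f_N^2m_N^4\lambda_\chi^2}{4\pi m_h^4m^2}\simeq8.9\times10^{-45}\,{\rm cm}^2\;\lambda_\chi^2\Big(\frac{\rm TeV}{m}\Big)^2,\tag{4.4}
$$

for $f_N=0.3$. For heavy DM, the LZ limit [12] is approximately $3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$. It gives $|\lambda_\chi|\lesssim0.058\,(m/{\rm TeV})^{3/2}$, or

$$
\epsilon\equiv\frac{v^2|\lambda_\chi|}{m}\lesssim3.5\ {\rm GeV}\,\Big(\frac m{\rm TeV}\Big)^{1/2}.\tag{4.5}
$$

### 4.3 Electroweak precision data

In the $L$-conserving limit with $\lambda_4=0$, Appendix C shows that

$$
0\le\Delta T\le\frac{\kappa^4v^2}{480\pi^2\alpha_{\rm em}m^6},\qquad|\Delta S|\le\frac{\kappa^2v^2}{40\pi m^4}.\tag{4.6}
$$

For example, take $\theta=\pi/4$, $m=500$ GeV, $M=750$ GeV and $\lambda_3=\lambda_L=\lambda_{HS}=\Delta/(2v^2)\simeq2.6$. Then $\lambda_\chi=0$, the vacuum is absolutely stable, $\Delta T<0.02$ and $|\Delta S|<0.004$. The global fit gives $S=-0.05\pm0.07$ and $T=0.00\pm0.06$ [13]. Precision data and DD therefore require neither small mixing nor degeneracy.

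### 4.4 Dark matter relic density

We use standard freeze-out [14], with tree-level $s$-wave cross sections, zero-temperature masses and chemical equilibrium among the odd scalars. If $r_a$ is the equilibrium fraction of the real field $a$, then

$$
\sigma_{\rm eff}=\sum_{a,b}r_ar_b\,(\sigma v)_{ab},\qquad
\Omega h^2\simeq0.12\,\frac{\sigma_{\rm th}}{\bar\sigma},\qquad
\bar\sigma=z_f\int_{z_f}^\infty\frac{dz}{z^2}\,\sigma_{\rm eff},\tag{4.7}
$$

where $z=m/T$. We take $\sigma_{\rm th}=2.2\times10^{-26}\,{\rm cm^3/s}$ [15]. Its mild dependence on $m$ and on the number of states is about 10%, or 5% in the bounds below.

Since $\bar\sigma$ is a normalized average, any temperature-independent lower bound on $\sigma_{\rm eff}$ must lie below $\sigma_{\rm th}$ if $\chi$ is all of the DM. Additional final states, such as dark Higgs pairs, only increase $\sigma_{\rm eff}$. The relevant scale is

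$$
\Xi_0\equiv v^2\sqrt{32\pi\sigma_{\rm th}}=26.3\ {\rm GeV}.\tag{4.8}
$$

#### 4.4.1 Heavy DM with a compressed spectrum

Suppose that $v$ and all mass differences among the odd scalars are small compared with $m$. We work at leading order in these ratios. Longitudinal gauge bosons can then be replaced by Goldstone bosons, and annihilation into the four components of $H_1$ proceeds through the quartic couplings. The mass differences may be larger or smaller than $T$.

Let $\sigma_{\rm portal}$ be the contribution of these final states to $\sigma_{\rm eff}$. In Appendix B we prove that, for $x\ge0$, at every temperature and for all values of $\lambda_3$, $\lambda_4$ and $\lambda_{HS}$,

$$
\sigma_{\rm portal}\ge\frac{x^2}{288\pi m^2}\quad(L\text{-conserving limit}),\qquad
\sigma_{\rm portal}\ge\frac{x^2}{576\pi m^2}\quad(\text{any }\kappa',\hat m^2).\tag{4.9}
$$

The first coefficient is optimal, as shown in Section 5.2.

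In this regime, eq. (3.3) reads

$$
x=\frac{m\,\Xi}{v^2}+\lambda_\chi,\qquad\Xi\equiv\sin^22\theta\,(M-m).\tag{4.10}
$$

If $x<0$, then $\Xi<\epsilon$. Otherwise we insert eq. (4.10) into eq. (4.9), and $m$ cancels. Thermal DM must therefore satisfy our main result,

$$
\boxed{\;\sin^22\theta\,(M-m)\le
\begin{cases}3\,\Xi_0+\epsilon=79\ {\rm GeV}+\epsilon,&L\text{-conserving limit},\\[2pt]
3\sqrt2\,\Xi_0+\epsilon=112\ {\rm GeV}+\epsilon,&\text{any }\kappa',\hat m^2.\end{cases}\;}\tag{4.11}
$$

#### 4.4.2 General mass spectrum

The assumption of a heavy, compressed spectrum can be dropped at the price of a larger constant. For $B=Z,h$, define

$$
\Xi_B=\sin^22\theta\;\frac{(M^2-m^2)(2m^2-m_B^2)}{2m\,(M^2+m^2-m_B^2)},\qquad\beta_B=\sqrt{1-m_B^2/m^2}.\tag{4.12}
$$

This reduces to $\Xi$ for $M-m\ll m$, and to $m\sin^22\theta$ for $M\gg m\gg m_B$.

Consider *any number* of odd doublets and complex singlets with a common conserved lepton number. Let $\sin^2\theta$ be the total doublet fraction of DM, and let $M$ be the mass of the second complex neutral state. For $m>m_Z$ and $\Xi_Z\ge\epsilon$, Appendix A gives

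$$
(\sigma v)_{\chi\chi\to ZZ}\ge\frac{\beta_Z\,(\Xi_Z-\epsilon)^2}{64\pi v^4}.\tag{4.13}
$$

No expansion in masses or mixing is made here. The inequality is independent of cosmology, so it is also a floor on the present-day annihilation rate.

If there are $\mathcal N$ real odd scalars, each of the two real components of the lightest state has $r_a\ge1/\mathcal N$. Thus $\sigma_{\rm eff}\ge2(\sigma v)_{ZZ}/\mathcal N^2$, and

$$
\Xi_Z\le\frac{\mathcal N\,\Xi_0}{\sqrt{\beta_Z}}+\epsilon .\tag{4.14}
$$

In the $Z_4$ model, $\mathcal N=6$ and $\mathcal N\,\Xi_0=158$ GeV. The example of Section 4.3 has $\Xi_Z=191$ GeV, so it would be thermally underproduced.

For arbitrary $\kappa'$ and $\hat m^2$ in the $Z_4$ model, the $hh$ channel plays the same role. If $m>m_h$, $\lambda_\chi=0$ and $\lambda_L,\lambda_{HS}\ge0$, Appendix A gives $(\sigma v)_{hh}\ge\beta_h\Xi_h^2/(64\pi v^4)$. With $r_\chi\ge1/6$, this implies

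$$
\Xi_h\le\frac{6\sqrt2\,\Xi_0}{\sqrt{\beta_h}}=\frac{223\ {\rm GeV}}{\sqrt{\beta_h}}.\tag{4.15}
$$

## 5 Benchmark models

We now examine how closely the bounds can be approached. We work near the $L$-conserving limit. In the first two scenarios we set $\lambda_\chi=0$ and use the potential (3.6), which has no appreciable annihilation into dark Higgs pairs.

These scenarios also require the annihilation into transverse gauge bosons. For heavy fields, the threshold amplitude for each of the two polarizations is the anticommutator of the gauge generators, couplings included. Summing over the doublet gives

$$
\sum_{a,b}(\sigma v)^{\rm gauge}_{ab}=\frac{3g^4+6g^2g'^2+g'^4}{32\pi m^2}\equiv36\,\sigma_{\rm th}\frac{m_0^2}{m^2},\qquad m_0\simeq358\ {\rm GeV}.\tag{5.1}
$$

As a check, four degenerate states give a thermal mass $3m_0/2\simeq540$ GeV, the known value for a pure inert doublet [10].

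### 5.1 Scenario I: maximal mixing with a universal portal

We take $\lambda_4=0$ and $\lambda_3=\lambda_{HS}=x$, the complex-singlet version of the slice scanned in Ref. [5]. Let $w$ and $u$ be the Boltzmann weights of $\chi'$ and $H^\pm$ relative to $\chi$. Equation (B.1) gives

$$
\frac{\sigma_{\rm portal}}{\sigma_{\rm th}}=\frac{\Xi^2}{\Xi_0^2}\,\frac{1+w^2+u^2}{(1+w+u)^2}.\tag{5.2}
$$

The last factor lies between $1/3$ and $1$. Since $r_a\le1/2$, the gauge contribution to $\sigma_{\rm eff}/\sigma_{\rm th}$ lies between $0$ and $9m_0^2/m^2$. By continuity in $M-m$, for $m>3m_0$ the observed abundance is obtained at a value of $\Xi$ in the interval

$$
\Xi_0\sqrt{1-9m_0^2/m^2}\le\Xi\le\sqrt3\,\Xi_0 .\tag{5.3}
$$

For $\theta=\pi/4$ and $m=2$ TeV, this solution has

$$
22\ {\rm GeV}\lesssim M-m\lesssim46\ {\rm GeV},\qquad0.7\lesssim x\lesssim1.5,\qquad180\ {\rm GeV}\lesssim|\kappa|\lesssim370\ {\rm GeV}.\tag{5.4}
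$$

At the same mass, the maximal-mixing ranges of Ref. [3], $|\kappa|\le1$ GeV and $\kappa'\le0.5$ GeV, give $M-m<0.2$ GeV. The splitting found here is more than a hundred times larger.

The other constraints are satisfied as follows.

- **Direct detection.** LZ allows $|\lambda_\chi|\lesssim0.16$ at this mass, so the cancellation in eq. (3.3) is needed only at the 10–20% level. Choosing $|\kappa'|\simeq80$ MeV gives $\delta\simeq10$ MeV and shifts $\lambda_\chi$ by less than $10^{-3}$.
- **Precision data.** Equation (4.6) gives $|\Delta S|,\Delta T<10^{-5}$.
- **Neutrino masses.** For $M_k=20$ TeV and $M-m\simeq30$ GeV, eq. (4.3) gives $0.05$ eV with $y\simeq0.02$. Annihilation through these Yukawa couplings is negligible.
- **Vacuum.** For $v_\varphi=30$ TeV, $|\lambda'|\simeq5\times10^{-6}$, and both brackets in eq. (3.7) are positive for, say, $\lambda_D=\lambda_\varphi=0.1$.

### 5.2 Scenario II: full coannihilation

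If all splittings are small compared with $T$, then $w=u=1$. Equations (B.1) and (B.3) give

$$
\sigma_{\rm portal}\ge\frac{x^2}{288\pi m^2K},\qquad K=\cos^4\theta+\tfrac23\sin^4\theta .\tag{5.5}
$$

Equality holds for

$$
\lambda_{HS}=\frac{c^2x}{K},\qquad\lambda_3=\lambda_4=\frac{s^2x}{3K}.\tag{5.6}
$$

These couplings are non-negative, so the vacuum is absolutely stable. Since $K\to1$ as $\theta\to0$, the first coefficient in eq. (4.9) cannot be increased.

Raising $\lambda_3$ at fixed $\lambda_L$ increases the cross section continuously and preserves both $\lambda_\chi=0$ and stability. Hence, in this limit, a thermal solution exists if and only if

$$
\sin^22\theta\,(M-m)\le3\,\Xi_0\sqrt{K\,(1-m_0^2/m^2)} .\tag{5.7}
$$

At maximal mixing and large $m$, the boundary is $M-m=51$ GeV. The boundary is approached only asymptotically, because $M-m\ll T$ requires masses at which $x$ becomes large. At perturbative couplings, Scenario I comes within a factor of four of eq. (4.11).

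### 5.3 Scenario III: large mass gap

If $\chi'$ and $H^\pm$ are too heavy to be populated at freeze-out, we may set $\mathcal N=2$ in eq. (4.14). For $M\gg m\gg m_Z$,

$$
\sin^22\theta\le\frac{53\ {\rm GeV}+\epsilon}{m}.\tag{5.8}
$$

At $m=1$ TeV, this gives $\sin^22\theta\lesssim0.06$, however the quartic couplings are tuned.

## 6 Summary and Conclusions

We have turned the preference for small mixing or nearly degenerate masses found in Ref. [3] into a quantitative bound, and identified its origin. Precision data, direct detection and vacuum stability allow maximal mixing with a large splitting. Direct detection and the thermal abundance together limit $\sin^22\theta\,(M-m)$ to about 80 GeV for heavy compressed spectra with approximate lepton number. Equation (4.14) extends the bound to general spectra and to larger dark sectors. Thermal solutions with maximal mixing, splittings of tens of GeV and realistic neutrino masses exist at perturbative couplings.

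We have not included loop corrections to scattering, Sommerfeld factors or finite-temperature masses. As in Ref. [3], indirect detection limits are not imposed, although eq. (4.13) gives a direct target for them. With Higgs–dark Higgs mixing, DD no longer bounds $\lambda_\chi$ by itself, and our bounds need not hold. They also do not cover $m<m_Z$. Outside the heavy compressed regime, large lepton number violation is covered only under the assumptions of eq. (4.15).

## A Annihilation amplitudes at threshold

**The $ZZ$ channel.** Let $J$ be the real antisymmetric generator of the $Z$ coupling on the neutral odd scalars, normalized so that $J^TJ=P$ is the projector on the doublet components. For real mass eigenstates $\phi_j$, define $z_j=\langle j|J|\chi\rangle$. Then $\sum_jz_j^2=\langle\chi|P|\chi\rangle=s^2$. Up to the irrelevant signs of $z_j$, the vertices are

$$
\mathcal L\supset\frac{m_Z^2s^2}{2v^2}\chi^2Z^2+\frac{m_Z}{v}Z^\mu\sum_jz_j\,\phi_j\overleftrightarrow{\partial_\mu}\chi+\frac{m_Z^2}{v}hZ^2-\frac12\lambda_\chi v\,h\chi^2 .\tag{A.1}
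$$

At threshold, both incoming momenta are $p=(m,\mathbf 0)$, and the squared momentum transfer is $m_Z^2-m^2$. The contact, Higgs-exchange and scalar-exchange diagrams sum to

$$
\mathcal A=\frac{2m_Z^2}{v^2}\left[\Big(s^2+\frac{\lambda_\chi v^2}{4m^2-m_h^2}\Big)\varepsilon_1\!\cdot\varepsilon_2-4\sum_j\frac{z_j^2\,(p\cdot\varepsilon_1)(p\cdot\varepsilon_2)}{m_j^2+m^2-m_Z^2}\right].\tag{A.2}
$$

For longitudinal bosons,

$$
\varepsilon_1\cdot\varepsilon_2=\frac{2m^2-m_Z^2}{m_Z^2},\qquad(p\cdot\varepsilon_1)(p\cdot\varepsilon_2)=\frac{m^2(m^2-m_Z^2)}{m_Z^2}.
$$

Using $s^2=\sum_jz_j^2$, we obtain

$$
\mathcal A_L=\frac2{v^2}\sum_jz_j^2\,\frac{(2m^2-m_Z^2)(m_j^2-m^2)+m_Z^4}{m_j^2+m^2-m_Z^2}+\lambda_\chi\frac{4m^2-2m_Z^2}{4m^2-m_h^2}.\tag{A.3}
$$

Every term in the sum is non-negative, because $\chi$ is the lightest state. The coefficient of $\lambda_\chi$ lies between 0 and 1, because $m>m_Z$ and $2m_Z^2>m_h^2$.

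If $L$ is conserved, the neutral fields are complex and $J=iP$. The degenerate partner of $\chi$ then has $z_j^2=s^4$. The remaining weight, $s^2-s^4=\frac14\sin^22\theta$, belongs to states with $m_j\ge M$. The ratio $(m_j^2-m^2)/(m_j^2+m^2-m_Z^2)$ increases with $m_j$, so

$$
\mathcal A_L\ge\frac{m\,\Xi_Z}{v^2}-|\lambda_\chi|=\frac{m}{v^2}(\Xi_Z-\epsilon).\tag{A.4}
$$

Together with $(\sigma v)_{ZZ}\ge\beta_Z\mathcal A_L^2/(64\pi m^2)$, this proves eq. (4.13).

**The $hh$ channel.** For $\lambda_\chi=0$, only the contact term $x$ and $\chi'$ exchange contribute. By eqs. (3.2) and (3.4), the $h\chi\chi'$ coupling is

$$
v\,sc\,(\lambda_L-\lambda_{HS})+(\kappa+\kappa')(c^2-s^2)=(2\tau-1)\frac{sc\,\Delta}{v}.\tag{A.5}
$$

Adding the $t$- and $u$-channel diagrams to $x=2s^2c^2\Delta/v^2$ gives, up to an overall sign,

$$
\mathcal A_{hh}=x\left[1-\frac{(2\tau-1)^2\Delta}{M^2+m^2-m_h^2}\right].\tag{A.6}
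$$

For $0\le\tau\le1$, this is at least $m\,\Xi_h/v^2$. The cross section is $\beta_h\mathcal A_{hh}^2/(64\pi m^2)$, which gives the bound used in eq. (4.15).

## B Coannihilation inequality

Write the quartic portal as $\frac12\phi_aQ_{ab}\phi_b$ in terms of the six real odd fields. Define $n=|H_1^0|^2$, $p=|H_1^+|^2$ and $\xi=H_1^{0*}H_1^+$. The matrix $Q$ has the following entries.

- Both neutral blocks equal $nL_n+pL_p$, with $L_n={\rm diag}(\lambda_L,\lambda_{HS})$ and $L_p={\rm diag}(\lambda_3,\lambda_{HS})$.
- The charged block is $\lambda_3n+\lambda_Lp$ times the identity.
- Each of $H_0$ and $A_0$ couples to the two real charged fields through $\pm\lambda_4\,{\rm Re}\,\xi$ and $\pm\lambda_4\,{\rm Im}\,\xi$.

The cross section is $(\sigma v)_{ab}=\sum_{ij}(\partial_i\partial_jQ_{ab})^2/(64\pi m^2)$, where $i,j$ run over the four real components of $H_1$. The Hessians of $n$, $p$, ${\rm Re}\,\xi$ and ${\rm Im}\,\xi$ are mutually orthogonal, with squared norms $2,2,1,1$.

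Let $\rho_{R,I}$ be the matrices of Boltzmann weights in the two neutral sectors, normalized to the weight of $\chi$, and let $u$ be the weight of $H^\pm$. All weights are at most 1. Then

$$
\sigma_{\rm portal}=\frac{\Sigma_R+\Sigma_I}{64\pi m^2\mathcal Z^2},\qquad\mathcal Z={\rm Tr}\rho_R+{\rm Tr}\rho_I+2u,\tag{B.1}
$$

where, for $\rho=\rho_R$ or $\rho_I$,

$$
\Sigma=2\,{\rm Tr}(\rho L_n\rho L_n)+2\,{\rm Tr}(\rho L_p\rho L_p)+4u\lambda_4^2\,\rho_{DD}+2u^2(\lambda_L^2+\lambda_3^2).
$$

Here $\rho_{DD}$ is the doublet–doublet entry, and all four terms are non-negative.

In the basis $(\chi,\chi')$, we have $\rho_R={\rm diag}(1,w)$, so $\rho_{DD}=s^2+wc^2$ and

$$
{\rm Tr}(\rho_RL\rho_RL)=L_{11}^2+2wL_{12}^2+w^2L_{22}^2 .
$$

The $11$ entries of $L_n$ and $L_p$ are $x$ and $x'=x-s^2\lambda_4$. We claim that, for $x\ge0$,

$$
\Sigma_R\ge\tfrac19(3+w+2u)^2x^2 .\tag{B.2}
$$

*Case $\lambda_4\le0$.* Here $x'\ge x$, so $\Sigma_R\ge2x^2+2x'^2\ge4x^2$. Since $3+w+2u\le6$, the claim follows.

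*Case $\lambda_4>0$.* Now $m_{H^\pm}^2<m_D^2\le M^2$, so $w\le u\le1$. Let $\Sigma_1$ be the value of $\Sigma_R$ at $w=u=1$. Using $\lambda_3^2+\lambda_4^2\ge\lambda_L^2/2$ and then the Cauchy–Schwarz inequality,

$$
\Sigma_1=4\lambda_{HS}^2+4(\lambda_L^2+\lambda_3^2+\lambda_4^2)\ge4\lambda_{HS}^2+6\lambda_L^2\ge\frac{4x^2}{K}\ge4x^2,\tag{B.3}
$$

with $K=c^4+\frac23s^4$.

We next compare $\Sigma_R$ with $w^2\Sigma_1$ term by term. In the third term we use $u(s^2+wc^2)-w^2\ge s^2(u-w^2)$ and $s^2\lambda_4^2\ge(x-x')^2$. This gives

$$
\Sigma_R\ge4w^2x^2+A\,(x^2+x'^2)+B\,(x-x')^2,\qquad A=2(1-w^2),\quad B=4(u-w^2).\tag{B.4}
$$

Since $0\le B\le2A$,

$$
Ax'^2+B(x-x')^2\ge\tfrac B2\big[x'^2+2(x-x')^2\big]\ge\tfrac B3x^2 .
$$

Hence $\Sigma_R\ge\frac23(3+w^2+2u)\,x^2$. Finally, the Cauchy–Schwarz inequality gives

$$
(3+w+2u)^2\le6(3+w^2+2u^2)\le6(3+w^2+2u),
$$

which proves eq. (B.2).

In general, ${\rm Tr}\rho_I\le2$, so $\mathcal Z\le3+w+2u$. Together with $\Sigma_I\ge0$, this gives the second inequality in eq. (4.9). In the $L$-conserving limit, $\Sigma_I=\Sigma_R$, which gives the first.

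## C Oblique parameters

The loop function for $T$ [16] has the representation

$$
F(a,a')=\frac{a+a'}2-\frac{aa'}{a-a'}\ln\frac a{a'}=\frac12\int_0^\infty t^2\Big(\frac1{t+a}-\frac1{t+a'}\Big)^2dt .\tag{C.1}
$$

The doublet fractions in each CP sector sum to one. With $G_+=1/(t+m_{H^\pm}^2)$, the one-loop result [3, 16] therefore becomes

$$
\Delta T=\frac1{16\pi^2\alpha_{\rm em}v^2}\int_0^\infty t^2\,(G_+-G_R)(G_+-G_I)\,dt .\tag{C.2}
$$

In the $L$-conserving limit, $G_R=G_I$, so $\Delta T\ge0$. If also $\lambda_4=0$, then

$$
0\le G_R-G_+=\frac{\kappa^2v^2}{(t+m_D^2)(t+m^2)(t+M^2)}\le\frac{\kappa^2v^2}{(t+m^2)^3}.\tag{C.3}
$$

The integral $\int_0^\infty t^2dt/(t+m^2)^6=1/(30m^6)$ gives the first bound in eq. (4.6).

For $S$, defined at zero momentum, we weight the inert-doublet formula [17] by the doublet fractions $f_i=(s^2,c^2)$ of the masses $m_i=(m,M)$:

$$
\Delta S=\frac1{2\pi}\int_0^1d\zeta\,\zeta(1-\zeta)\sum_{i,j}f_if_j\ln\frac{Y_{ij}}{m_{H^\pm}^2},\qquad Y_{ij}=\zeta m_i^2+(1-\zeta)m_j^2 .\tag{C.4}
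$$

With weights $f_if_j$, the variable $Y_{ij}\ge m^2$ has mean $m_D^2=m_{H^\pm}^2$ and variance $[\zeta^2+(1-\zeta)^2]\kappa^2v^2$. By Taylor's theorem, the modulus of the double sum is at most the variance divided by $2m^4$. The $\zeta$ integral equals $1/10$, which gives the second bound.
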